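\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}

\title[The spherical maximal operator on the hypercube]{The weak type $(1,1)$ norm of the spherical maximal operator on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every large enough $n$, the maximal operator of the averages over Hamming spheres in $\{-1,1\}^n$ has weak type $(1,1)$ norm exactly $2^n/\binom{n}{\lfloor n/2\rfloor}$, the value given by a point mass. In particular the norm is asymptotic to $\sqrt{\pi n/2}$, which answers a question of Krause.
\end{abstract}

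\maketitle

\section{Introduction}

Let $Q_n=\{-1,1\}^n$ be the hypercube, endowed with the counting measure and the Hamming distance $d(x,y)=\#\{i: x_i\neq y_i\}$. If $S(x,k)=\{y\in Q_n: d(x,y)=k\}$, the spherical means of a function $f$ on $Q_n$ and its spherical maximal function are
$$
A_kf(x)=\binom{n}{k}^{-1}\sum_{y\in S(x,k)}f(y),\qquad
\mathcal{M}f(x)=\max_{0\le k\le n}A_k|f|(x),\qquad x\in Q_n .
$$
The weak type $(1,1)$ norm of $\mathcal{M}$ is the least constant $\mathfrak{c}_n$ for which
$$
\lambda\,\#\{x\in Q_n:\mathcal{M}f(x)\ge\lambda\}\le \mathfrak{c}_n\|f\|_1
$$
for all $f$ and all $\lambda>0$. Each $A_k$ is a contraction on $\ell^1$, so $\mathfrak{c}_n\le n+1$. On the other hand, put $B_n=\binom{n}{\lfloor n/2\rfloor}$. The unit mass $\delta_y$ at a point $y$ satisfies $\mathcal{M}\delta_y\ge 1/B_n$ everywhere, and therefore
\begin{equation}\label{lower}
\mathfrak{c}_n\ge \frac{2^n}{B_n}\ge\sqrt{n}.
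\end{equation}

Harrow, Kolla and Schulman \cite{HKS} proved that $\mathcal{M}$ is bounded on $\ell^2$ uniformly in $n$, and Krause \cite{K} extended this to every $p>1$. Variational estimates are studied in \cite{L}. The lower bound of order $\sqrt n$ at $p=1$ is recorded in \cite{K}, where the problem of deciding whether this growth is sharp is raised. For the corresponding questions about balls and cubes in $\mathbb{R}^n$ we refer to \cite{A}, \cite{SS} and \cite{StS}, and for an exact constant on the real line to \cite{Me}. We know of no upper bound for $\mathfrak{c}_n$ in the literature of smaller order than $n$.

We prove that the point mass is extremal in all large dimensions.

\begin{Th}\label{main}
There exists $n_0\in\mathbb{N}$ such that
$$
\mathfrak{c}_n=\frac{2^n}{\binom{n}{\lfloor n/2\rfloor}},\qquad n\ge n_0 .
$$
\end{Th}

The proof occupies Section 2. It relies on the heat (or noise) semigroup of the cube. Let $x^i$ be the point obtained from $x$ by changing the sign of its $i$-th coordinate. The operator $Lf(x)=\frac12\sum_{i=1}^n(f(x^i)-f(x))$ generates the semigroup $\{W_t\}_{t>0}$ with kernel
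\begin{equation}\label{heat}
W_t(x,y)=\prod_{i=1}^n\frac{1+e^{-t}x_iy_i}{2}=a^{d(x,y)}(1-a)^{n-d(x,y)},\qquad a=\frac{1-e^{-t}}{2}.
\end{equation}
Each $W_t$ is positivity preserving and self-adjoint, it fixes constants, and its eigenvalues lie in $(0,1]$.

Every $A_k$ with $k<n/2$ is dominated by $C\sqrt n\,W_t$ for a suitable $t$. For this reason it was suggested in \cite{K} that the problem might be reduced to a dimension-free weak type $(1,1)$ inequality for $\sup_{t>0}W_t$. In $\mathbb{R}^n$, Spector and Stockdale \cite{SS} have combined a domination of this kind with a bound $O(\log n)$ for the heat maximal operator, and have obtained the bound $O(\sqrt n\log n)$ for balls. On the cube this route also leaves a logarithmic factor (see Lemma \ref{finite}). We do not prove a dimension-free inequality for $\sup_{t>0}W_t$. We show instead that the domination is wasteful unless the radius is close to $n/2$.

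Our argument for this resembles the scheme by which Betancor, Castro and Curbelo \cite{BCC} proved the weak type $(1,1)$ of Hankel multipliers of Laplace transform type. They express their kernel through a product of one-dimensional heat kernels and divide the pairs of points into a local and a global region. In one region the absolute value of the kernel is enough, and in the other the kernel is compared with a simpler one. We apply a division into two regions to a square function which measures the oscillation of $A_kf(x)$ in $k$. Expanding the square produces a sum over pairs $(y,z)\in Q_n\times Q_n$, with a kernel built from the product weight $W_t(x,y)W_t(x,z)$. The local region is
$$
\Omega=\{(y,z)\in Q_n\times Q_n: d(y,z)\le an/4\}.
$$
The roles of the two regions are the opposite of those in \cite{BCC}. On $\Omega$ we take absolute values and use an inequality of Hardy type. Outside $\Omega$ we compare the distribution of $d(x,y)-d(x,z)$ near the origin with a constant, and use cancellation (see Proposition \ref{square}). The use of an $\ell^2$ estimate off an exceptional set to reach a weak type $(1,1)$ inequality is familiar from the theory of rough operators \cite{C}.

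It follows that the radii with $|k-n/2|\ge r\sqrt n$ contribute at most $Cr^{-1/15}\sqrt n$ to the norm (see Proposition \ref{outer}). The exact constant then comes from an analysis of the remaining radii, in which we distinguish whether or not almost all the mass lies at one point (see Propositions \ref{concentrated} and \ref{spread}). We have not computed $n_0$, and we do not know whether the formula holds for every $n$.

Stirling's formula gives the answer to the question in \cite{K}.

\begin{Cor}
We have $\sqrt n\le\mathfrak{c}_n\le C\sqrt n$ for every $n\ge1$, and $\mathfrak{c}_n/\sqrt n\to\sqrt{\pi/2}$ as $n\to\infty$.
\end{Cor}

We collect some standard facts about binomial coefficients. Write $\gamma_k=\binom nk/B_n$. First,
\begin{equation}\label{B1}
\frac{1}{2\sqrt n}\le 2^{-n}B_n\le\frac1{\sqrt n},\qquad n\ge1 .
\end{equation}
Multiplying the quotients $\binom{n}{l-1}/\binom nl=l/(n-l+1)$ gives
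\begin{equation}\label{B2}
1-\frac{4j^2}{n}\le\gamma_{\lfloor n/2\rfloor-j}\le1,\qquad 0\le j\le\lfloor n/2\rfloor .
\end{equation}
For $0<a\le1/2$ and $1\le k\le n/2$,
\begin{equation}\label{B3}
\binom nk a^k(1-a)^{n-k}\ge\frac1{\sqrt{8k}}\exp\Big(-\frac{2(k-an)^2}{an}\Big).
\end{equation}
The case $a=k/n$ is contained in \cite[Chapter 10, Lemma 7]{MS}. The general case follows from it because, by $\log s\le s-1$,
$$
k\log\frac{k}{an}+(n-k)\log\frac{n-k}{(1-a)n}\le\frac{(k-an)^2}{a(1-a)n}.
$$
Finally, if $(n-2k_n)/\sqrt n\to v$, the de Moivre--Laplace theorem says that
\begin{equation}\label{B4}
\gamma_{k_n}\longrightarrow e^{-v^2/2},\qquad
2^{-n}\sum_{j\le k_n}\binom nj\longrightarrow\frac1{\sqrt{2\pi}}\int_v^\infty e^{-s^2/2}\,ds .
\end{equation}

The letters $C$ and $c$ stand for positive absolute constants, not necessarily the same at each occurrence.

\section{Proof of Theorem \ref{main}}

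In view of \eqref{lower}, only the upper bound has to be proved, and it suffices to consider $f\ge0$. We assume this from now on.

We begin with a maximal inequality for finitely many times. It plays the part of the logarithmic bound in \cite{SS}, and we obtain it by the dyadic argument of Rademacher and Menshov.

\begin{Lem}\label{finite}
Let $t_1,\dots,t_J>0$ and $\lambda>0$. Then
$$
\#\Big\{x\in Q_n:\max_{1\le j\le J}W_{t_j}f(x)\ge\lambda\Big\}\le C\,\frac{\log^2(J+1)}{\lambda}\,\|f\|_1 .
$$
\end{Lem}

\begin{proof}
We may take $\lambda=1$. Put $u_t=\min\{W_tf,1\}$. Let $s<t$ and $v=W_{t-s}u_s$. Then $0\le v\le u_t\le1$ and $\|v\|_1=\|u_s\|_1$. Hence $D=\|u_t\|_1-\|u_s\|_1$ equals $\|u_t-v\|_1$, and
$$
\|u_t-v\|_2^2\le D,\qquad \|u_t\|_2^2-\|v\|_2^2\le 2D .
$$
Since the eigenvalues of $W_{t-s}$ lie in $[0,1]$, we also have
$$
\|v-u_s\|_2^2\le\|u_s\|_2^2-\|v\|_2^2\le\|u_s\|_2^2-\|u_t\|_2^2+2D .
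$$
Therefore
\begin{equation}\label{incr}
\|u_t-u_s\|_2^2\le 2\big(V(t)-V(s)\big),\qquad V(t)=3\|u_t\|_1-\|u_t\|_2^2\in[0,3\|f\|_1].
\end{equation}

Let $l\ge0$ be the least integer with $2^l\ge J$. After reordering and repeating some times, we can list them as $t_0\le t_1\le\dots\le t_{2^l}$. For $0\le i\le l$ define
$$
F_i=\Big(\sum_{0\le h<2^{l-i}}\big|u_{t_{(h+1)2^i}}-u_{t_{h2^i}}\big|^2\Big)^{1/2}.
$$
By \eqref{incr}, $\|F_i\|_2^2\le6\|f\|_1$, and clearly $\|u_{t_0}\|_2^2\le\|f\|_1$. The binary expansion of $j$ shows that $u_{t_j}\le u_{t_0}+F_0+\dots+F_l$. Thus $\|\max_ju_{t_j}\|_2^2\le6(l+2)^2\|f\|_1$, and Chebyshev's inequality ends the proof.
\end{proof}

Next we introduce a weight that discards the points where $W_tf$ is large. Given $\lambda>0$ and $t>0$, let $a$ be as in \eqref{heat} and put
$$
\rho=1-2a=e^{-t},\qquad p=W_tf,\qquad \psi=\frac{\lambda}{\lambda+p},
$$
$$
e(t)=\sum_{x\in Q_n}\sum_{i=1}^n\frac{\lambda\,(p(x^i)-p(x))^2}{(\lambda+p(x))(\lambda+p(x^i))}.
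$$
For $y,z\in Q_n$ we define $\mu_{y,z}(x)=W_t(x,y)W_t(x,z)$ and
$$
\Q_{y,z}=\sum_{x\in Q_n}\mu_{y,z}(x)\psi(x)^2
+\sum_{x\in Q_n}\sum_{i=1}^n\min\{\mu_{y,z}(x),\mu_{y,z}(x^i)\}\,\big(\psi(x^i)-\psi(x)\big)^2 .
$$

\begin{Lem}\label{energy}
We have
$$
\int_0^\infty e(t)\,dt\le4\|f\|_1,\qquad
\sum_{y,z\in Q_n}f(y)f(z)\,\Q_{y,z}\le\lambda\big(\|f\|_1+e(t)\big).
$$
\end{Lem}

\begin{proof}
Since $\partial_tp=Lp$, a summation by parts gives
$$
\frac{d}{dt}\sum_x\lambda\log\Big(1+\frac{p(x)}\lambda\Big)
=\frac14\sum_{x,i}\big(\psi(x)-\psi(x^i)\big)\big(p(x^i)-p(x)\big)=\frac{e(t)}4 .
$$
The sum being differentiated stays between $0$ and $\|f\|_1$. This proves the first inequality.

For the second one, note that $\sum_{y,z}f(y)f(z)\mu_{y,z}(x)=p(x)^2$. Since $\min\{p(x)^2,p(x^i)^2\}\le p(x)p(x^i)$, the left hand side is at most
$$
\sum_xp(x)^2\psi(x)^2+\sum_{x,i}p(x)p(x^i)\,\frac{\lambda^2(p(x^i)-p(x))^2}{(\lambda+p(x))^2(\lambda+p(x^i))^2}.
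$$
The first sum is bounded by $\lambda\|f\|_1$, because $p\psi^2\le\lambda$. The second is bounded by $\lambda e(t)$.
\end{proof}

The weight $\mu_{y,z}$ is a product over the coordinates. This lets us pass from $\Q_{y,z}$ to a form in one variable.

\begin{Lem}\label{levels}
Let $y,z\in Q_n$. Take either
\begin{itemize}
\item[(i)] $T=\{i:y_i\ne z_i\}$ and $b=1/2$, or
\item[(ii)] $T=\{i:y_i=z_i\}$ and $b=a^2/(a^2+(1-a)^2)$.
\end{itemize}
Put $M=\#T$, $R(x)=\#\{i\in T:x_i\neq y_i\}$ and $\pi_j=\binom Mjb^j(1-b)^{M-j}$. Define $H_j\ge0$ by
$$
\pi_jH_j^2=\sum_{R(x)=j}\mu_{y,z}(x)\psi(x)^2,\qquad 0\le j\le M .
$$
Then
$$
\sum_{j=0}^M\pi_jH_j^2+\sum_{j=1}^Mj\pi_j(H_j-H_{j-1})^2\le\Q_{y,z}.
$$
\end{Lem}

\begin{proof}
Write $\mu=\mu_{y,z}$. For $1\le j\le M$ let $P_j$ be the set of pairs $(x,i)$ such that $R(x)=j$, $i\in T$ and $x_i\ne y_i$. In both cases \eqref{heat} shows that
$$
\mu(x)=\frac b{1-b}\,\mu(x^i)\le\mu(x^i),\qquad (x,i)\in P_j .
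$$
Consequently
\begin{align*}
\sum_{(x,i)\in P_j}\mu(x)\psi(x)^2&=j\pi_jH_j^2,\\
\sum_{(x,i)\in P_j}\mu(x)\psi(x^i)^2&=\frac{b}{1-b}(M-j+1)\pi_{j-1}H_{j-1}^2=j\pi_jH_{j-1}^2 .
\end{align*}
By the triangle inequality,
$$
j\pi_j(H_j-H_{j-1})^2\le\sum_{(x,i)\in P_j}\mu(x)\big(\psi(x)-\psi(x^i)\big)^2 .
$$
The sets $P_j$ are disjoint, so it only remains to sum over $j$.
\end{proof}

We can now state the main estimate. Split $p=\sum_{k\in\mathbb{Z}}p_k$, where
\begin{equation}\label{pk}
p_k(x)=\sum_{y\in S(x,k)}W_t(x,y)f(y)=\binom nka^k(1-a)^{n-k}A_kf(x),\qquad 0\le k\le n,
\end{equation}
and $p_k=0$ for the other values of $k$. For an integer $w\ge1$ consider
$$
G(x)=\frac1{2(2w+1)}\sum_{k\in\mathbb{Z}}\ \sum_{|j|\le w}\big(p_k(x)-p_{k+2j}(x)\big)^2,\qquad x\in Q_n .
$$
Keeping only the terms that involve a given index $k$, and applying Jensen's inequality, we see that
\begin{equation}\label{spike}
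G(x)\ge\Big(p_k(x)-\frac{p(x)}{2w+1}\Big)_+^2,\qquad k\in\mathbb{Z}.
\end{equation}

\begin{Prop}\label{square}
If $an\ge64w^2$, then
$$
\sum_{x\in Q_n}\psi(x)^2G(x)\le C\lambda\Big(\frac1{\rho^2an}+\frac{w^{1/2}}{(an)^{3/4}}\Big)\big(\|f\|_1+e(t)\big).
$$
\end{Prop}

\begin{proof}
Define $\kappa$ on $\mathbb{Z}$ by $\kappa(2j)=\mathbf 1_{\{j=0\}}-(2w+1)^{-1}$ for $|j|\le w$, and $\kappa=0$ elsewhere. Then $|\kappa|\le1$, $\sum_l|\kappa(l)|\le2$ and $\sum_l\kappa(l)=0$. Expanding the squares, we get
$$
\sum_x\psi(x)^2G(x)=\sum_{y,z}f(y)f(z)K(y,z),
$$
where
$$
K(y,z)=\sum_x\mu_{y,z}(x)\psi(x)^2\,\kappa\big(d(x,y)-d(x,z)\big).
$$
We write $N=d(y,z)$ and treat the two regions separately.

\smallskip
\emph{The global region.} Let $N>an/4$, so that $N>16w^2$. We use case (i) of Lemma \ref{levels}, in which $M=N$ and $d(x,y)-d(x,z)=2R(x)-N$. If $N$ is odd, then $K(y,z)=0$. If $N=2\nu$, then
\begin{equation}\label{Kglobal}
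K(y,z)=\sum_{|j|\le w}\kappa(2j)\big(\pi_{\nu+j}H_{\nu+j}^2-\pi_\nu H_\nu^2\big).
\end{equation}
For $|j|\le\sqrt N$ we have $\nu+j\ge N/4$. Also, $cN^{-1/2}\le\pi_{\nu+j}\le N^{-1/2}$ by \eqref{B1} and \eqref{B3}. Lemma \ref{levels} and the Cauchy--Schwarz inequality therefore give
$$
|H_{\nu+j}-H_{\nu+l}|^2\le C\,\frac{|j-l|}{\sqrt N}\,\Q_{y,z},\qquad |j|,|l|\le\sqrt N .
$$
The lemma also shows that $H_{\nu+l}^2\le C\Q_{y,z}$ for at least one $l$ in this range. By the last display, the same bound then holds for all of them. Moreover, $0\le\pi_\nu-\pi_{\nu+j}\le4j^2N^{-1}\pi_\nu$ by \eqref{B2}. Inserting these bounds in \eqref{Kglobal}, we obtain
\begin{equation}\label{global}
|K(y,z)|\le\frac C{\sqrt N}\Big(\Big(\frac w{\sqrt N}\Big)^{1/2}+\frac{w^2}N\Big)\Q_{y,z}
\le C\,\frac{w^{1/2}}{(an)^{3/4}}\,\Q_{y,z}.
\end{equation}

\smallskip
\emph{The local region.} Let $N\le an/4$ and put $\Delta=\rho an/16$. We have $|K|\le K_1+K_2$, where $K_1(y,z)$ is the sum of $\mu_{y,z}(x)\psi(x)^2$ over the points $x$ with
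$$
d(x,y)+d(x,z)<2an-2\Delta,
$$
and $K_2(y,z)$ is the sum over the remaining points.

In $K_1$, one of the two distances is smaller than $an-\Delta$. Under the probability $W_t(\cdot,y)$, the distance to $y$ has mean $an$ and variance at most $an$. Using $p\psi^2\le\lambda$ and Chebyshev's inequality we get
\begin{equation}\label{local1}
\sum_{y,z}f(y)f(z)K_1(y,z)\le2\lambda\sum_yf(y)\sum_{x:\,d(x,y)<an-\Delta}W_t(x,y)
\le\frac{C\lambda\|f\|_1}{\rho^2an}.
\end{equation}

We claim that
\begin{equation}\label{local2}
K_2(y,z)\le\frac{C}{\rho^2an}\,\Q_{y,z}.
\end{equation}
This is a discrete Hardy inequality, of the kind used for birth and death chains in \cite{Mi}. We give a direct proof. If $\Delta<2$, then $\rho^2an<32$ and there is nothing to prove, so let $\Delta\ge2$.

We use case (ii) of Lemma \ref{levels}, in which $M=n-N$ and $d(x,y)+d(x,z)=N+2R(x)$. Put $h_j=\pi_jH_j^2$ and $d_j=j\pi_j(H_j-H_{j-1})^2$, both understood as $0$ when $j>M$. Let
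$$
j_0=an-\frac N2-2\Delta\ge\frac{3an}4 .
$$
Then $K_2(y,z)=\sum_{j\ge j_0+\Delta}h_j$. Since $a\le1/2$,
$$
\frac{M-j_0}{j_0}=1+\frac{\rho n+4\Delta}{j_0}\le1+\frac{3\rho}{2a}\le1+\frac{3\rho}{4a^2},
\qquad\text{while}\qquad \frac{(1-a)^2}{a^2}=1+\frac\rho{a^2}.
$$
Thus, for $j_0+1\le j\le M$,
$$
\frac{\pi_j}{\pi_{j-1}}=\frac{a^2}{(1-a)^2}\,\frac{M-j+1}j\le1-\frac{\rho}{4(1-a)^2}\le1-\frac\rho4 .
$$
We combine this with $H_j^2\le(1+\rho/8)H_{j-1}^2+(1+8/\rho)(H_j-H_{j-1})^2$ and find that
$$
h_j\le\Big(1-\frac\rho8\Big)h_{j-1}+\frac{12}{\rho an}\,d_j,\qquad j\ge j_0+1 .
$$
Let $l\ge j_0$ be an integer. Summing over $j>l$ and using Lemma \ref{levels} yields
$$
\sum_{j\ge l}h_j\le\frac8\rho\,h_l+\frac{96}{\rho^2an}\,\Q_{y,z}.
$$
The interval $[j_0,j_0+\Delta]$ contains at least $\Delta/2$ integers, and $\sum_jh_j\le\Q_{y,z}$. Hence we can choose $l$ in that interval with $h_l\le2\Q_{y,z}/\Delta$. This proves \eqref{local2}.

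\smallskip
The proposition follows from \eqref{global}, \eqref{local1}, \eqref{local2} and Lemma \ref{energy}.
\end{proof}

From this we deduce that the radii far from $n/2$ make only a small contribution.

\begin{Prop}\label{outer}
For every $n\ge1$ and $r\ge2$,
$$
\#\big\{x\in Q_n:A_kf(x)\ge1\text{ for some $k$ with }|k-n/2|\ge r\sqrt n\big\}\le Cr^{-1/15}\sqrt n\,\|f\|_1 .
$$
\end{Prop}

\begin{proof}
We may assume that $r\le\sqrt n/2$, since otherwise the set is empty. In view of the bound $\mathfrak{c}_n\le n+1$, we may then also assume that $n$ is large. Since $A_{n-k}f(x)=A_kf(-x)$, it is enough to consider $k<n/2$.

We cover $(0,1/2)$ by the intervals
$$
[2^{-l-1},2^{-l}]\qquad\text{and}\qquad[1/2-2^{-l},\,1/2-2^{-l-1}],\qquad l\ge2 .
$$
Let $I$ be one of them, and put
$$
\alpha=\min_{a\in I}a,\qquad\beta=\min_{a\in I}(1-2a),\qquad\sigma=\sqrt{\alpha n},\qquad m=\beta\sigma .
$$
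Then $\alpha\le a\le2\alpha$ and $\beta\le1-2a\le2\beta$ for $a\in I$. Also $\alpha\beta\le|I|\le2\alpha\beta$ and $m\le\sigma$. Let $E_I$ be the set of points $x$ such that $A_kf(x)\ge1$ for some $k$ with $k/n\in I$. We first show that
\begin{equation}\label{block}
\#E_I\le C\sigma\alpha^{-1}m^{-1/6}\|f\|_1,\qquad\text{provided that }m\ge1 .
\end{equation}

Divide $I$ into $J=\lceil m\rceil\le2m$ intervals $I_1,\dots,I_J$ of equal length. This length lies between $\alpha/(2\sigma)$ and $2\alpha/\sigma$. If $a$ and $k/n$ belong to the same $I_j$, then $|k-an|\le2\sigma$. So \eqref{B3} and \eqref{pk} give
\begin{equation}\label{dom}
p_k(x)\ge\frac{c_1}\sigma\,A_kf(x),\qquad c_1=\frac{e^{-8}}4 .
\end{equation}
In particular $\#E_I\le CJ\sigma\|f\|_1$, because $p_k\le W_tf$. This proves \eqref{block} when $m$ is bounded by an absolute constant.

Suppose then that $m$ is large, and take
$$
\Lambda=m^{1/5},\qquad\lambda=\frac\Lambda\sigma,\qquad w=\Big\lceil\frac\Lambda{c_1}\Big\rceil .
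$$
For $a\in I$ we have $an\ge m^2\ge64w^2$ and $\rho^2an\ge m^2$. Since $dt/da=2/(1-2a)\ge1/\beta$, the times corresponding to $I_j$ form an interval of length at least $\alpha/(2m)$. In each of these intervals we choose a time $t_j$ at which $e$ does not exceed its mean value over the interval. By Lemma \ref{energy},
\begin{equation}\label{times}
\sum_{j=1}^J\big(\|f\|_1+e(t_j)\big)\le\frac{Cm}\alpha\,\|f\|_1 .
\end{equation}
Let $\psi_j$ and $G_j$ be the functions $\psi$ and $G$ at time $t_j$.

Suppose that $x\in E_I$ and $\max_jW_{t_j}f(x)<\lambda$. Choose $k$ and $j$ with $k/n\in I_j$ and $A_kf(x)\ge1$. Then $\psi_j(x)\ge1/2$, and \eqref{spike} and \eqref{dom} give $G_j(x)\ge c_1^2/(4\sigma^2)$. Hence Lemma \ref{finite}, Proposition \ref{square} and \eqref{times} lead to
\begin{align*}
\#E_I&\le C\,\frac{\log^2(J+1)}\lambda\,\|f\|_1+C\sigma^2\sum_{j=1}^J\sum_x\psi_j(x)^2G_j(x)\\
&\le C\sigma\Big(\frac{\log^2m}\Lambda+\Lambda\Big(\frac1{m^2}+\frac{\Lambda^{1/2}}{m^{3/2}}\Big)\frac m\alpha\Big)\|f\|_1\\
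&\le C\sigma\alpha^{-1}m^{-1/5}\log^2m\,\|f\|_1 .
\end{align*}
This proves \eqref{block}.

It remains to add the contributions of three groups of radii.

The interval $[1/2-2^{-l},1/2-2^{-l-1}]$ is needed only if $2^{-l}\sqrt n\ge r$. For it, $\alpha\ge1/4$ and $m\ge2^{-l-1}\sqrt n\ge r/2\ge1$. By \eqref{block}, these intervals contribute at most $Cr^{-1/6}\sqrt n\,\|f\|_1$ in total.

If $[2^{-l-1},2^{-l}]$ meets $(n^{-1/14},1/4]$, then $\alpha\ge n^{-1/14}/2$ and $m\ge\sqrt{\alpha n}/2\ge1$. The right hand side of \eqref{block} is then at most $C\alpha^{-7/12}n^{5/12}\|f\|_1$. These intervals contribute at most $Cn^{11/24}\|f\|_1$ in total.

Finally, if $1\le k\le n^{13/14}$, then \eqref{B3} with $a=k/n$ gives $A_kf\le\sqrt{8k}\,W_tf$ at the corresponding time $t$. By Lemma \ref{finite}, these radii and the radius $k=0$ contribute at most $Cn^{13/28}\log^2n\,\|f\|_1$.

The last two contributions are bounded by $Cn^{7/15}\|f\|_1$. Since $r\le\sqrt n$, we have $n^{7/15}\le r^{-1/15}\sqrt n$, and the proof is complete.
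\end{proof}

We turn to the exact constant, for which a different normalization is convenient. Let $\PP$ be the uniform probability on $Q_n$. For $g\ge0$ and $U\subset Q_n$ we write $g(U)=\sum_{y\in U}g(y)$. We define
$$
E(g)=\{x\in Q_n:g(S(x,k))\ge\gamma_k\text{ for some }0\le k\le n\}=\{x:\mathcal{M}(B_ng)(x)\ge1\}.
$$
By homogeneity, the inequality $\mathfrak{c}_n\le2^n/B_n$ is equivalent to
\begin{equation}\label{goal}
\PP(E(g))\le\|g\|_1,\qquad g\ge0 .
\end{equation}

Let $E_r(g)$ be defined in the same way as $E(g)$, but using only the radii with $|k-n/2|\ge r\sqrt n$. There are at most $4\sqrt n+1$ radii with $|k-n/2|<2\sqrt n$, and each $A_k$ is a contraction on $\ell^1$. So Proposition \ref{outer} and \eqref{B1} provide an absolute constant $C_0$ such that
\begin{equation}\label{rough}
\PP(E_r(g))\le C_0r^{-1/15}\|g\|_1\quad(r\ge2),\qquad\PP(E(g))\le C_0\|g\|_1,
\end{equation}
for all $n$ and all $g\ge0$.

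We first prove \eqref{goal} for small perturbations of a unit point mass.

\begin{Prop}\label{concentrated}
There exist $\varepsilon_0\in(0,1)$ and $n_1\in\mathbb{N}$ such that \eqref{goal} holds whenever $n\ge n_1$, $\|g\|_1<1$ and $\max g>1-\varepsilon_0$.
\end{Prop}

\begin{proof}
Let $y$ be a point where $g$ attains its maximum. Write $g=(1-\tau)\delta_y+h$, where $h\ge0$ and $h(y)=0$. Then $0<\tau<\varepsilon_0$ and $\|h\|_1<\tau$.

Let $\mathcal{K}$ be the set of radii $\lfloor n/2\rfloor-j$ with $0\le j\le\sqrt{\tau n/40}$, and let $U=\{x:d(x,y)\in\mathcal{K}\}$. By \eqref{B2}, $\gamma_k\ge1-\tau/10$ for $k\in\mathcal{K}$. Since $\#\mathcal{K}\ge\sqrt{\tau n/40}$, it follows from \eqref{B1} that
$$
\PP(U)\ge c_2\sqrt\tau
$$
for an absolute constant $c_2>0$.

Suppose that $x\in U\cap E(g)$ and $x\notin E(h)$. The functions $g$ and $h$ agree on every sphere that does not contain $y$. Hence $g(S(x,k))\ge\gamma_k$ for $k=d(x,y)$. This forces $k\ne n/2$, because $\|g\|_1<1$. It also forces
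\begin{equation}\label{needed}
h(S(x,k))\ge\gamma_k-(1-\tau)\ge\frac{9\tau}{10}.
\end{equation}

Fix $k\in\mathcal{K}$ with $k\ne n/2$, and let $z\ne y$. We claim that, for large $n$, the proportion of points $x\in S(y,k)$ with $d(x,z)=k$ is at most $4/5$. If $z=-y$, there are no such points. Otherwise we choose indices $i$ and $l$ with $y_i\ne z_i$ and $y_l=z_l$. The points of $S(y,k)$ that differ from $y$ in exactly one of these two coordinates form a proportion
$$
\frac{2k(n-k)}{n(n-1)}\ge\frac25
$$
of the sphere, provided that $n$ is large, because $|k-n/2|\le\sqrt n+1$. Changing the signs of both coordinates matches these points in pairs, and it changes the distance to $z$ by $2$. At most one point of each pair is at distance $k$ from $z$, and the claim follows.

Thus the mean of $h(S(x,k))$ over $x\in S(y,k)$ is at most $4\tau/5$. By Markov's inequality, \eqref{needed} holds for a proportion at most $8/9$ of this sphere. Together with \eqref{rough}, applied to $h$, this gives
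$$
1-\PP(E(g))\ge\frac{\PP(U)}9-\PP(E(h))\ge\frac{c_2}9\sqrt\tau-C_0\tau .
$$
We take $\varepsilon_0\in(0,1)$ so small that $9(C_0+1)\sqrt{\varepsilon_0}\le c_2$. Then the right hand side is at least $\tau$, and so $\PP(E(g))\le1-\tau\le\|g\|_1$.
\end{proof}

For the remaining functions we need to know how a point mass behaves at the other levels. Define $\omega(0)=0$ and
$$
\omega(u)=\frac1u\sum_{k:\,\gamma_k\le u}2^{-n}\binom nk,\qquad u>0 .
$$

\begin{Lem}\label{dirac}
We have $\omega(u)\le1+n^{-1/2}$ for every $u\ge0$. Moreover, for each $\varepsilon\in(0,1)$ there exists $\eta\in(0,1)$ such that, for all large $n$, we have $\omega(u)\le1-\eta$ whenever $0\le u\le1-\varepsilon$.
\end{Lem}

\begin{proof}
If $u\ge1$, then $\omega(u)\le1$, and if $u<\gamma_0$, then $\omega(u)=0$. In the remaining case let $k$ be the largest integer with $k<n/2$ and $\gamma_k\le u$. Then
$$
\omega(u)\le2^{1-n}B_n\,r_k,\qquad\text{where}\quad
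r_k=\binom nk^{-1}\sum_{j\le k}\binom nj=\sum_{i=0}^k\prod_{l=0}^{i-1}\frac{k-l}{n-k+1+l}.
$$
The last expression shows that $r_k$ increases with $k$. Since $B_nr_{\lfloor n/2\rfloor}\le2^{n-1}+B_n/2$, the first assertion follows from \eqref{B1}.

For the second assertion, choose $v>0$ with $e^{-v^2/2}>1-\varepsilon$, and let $k_n=\lfloor(n-v\sqrt n)/2\rfloor$. By \eqref{B4}, $\gamma_{k_n}>1-\varepsilon$ for large $n$. Hence $k\le k_n$ when $u\le1-\varepsilon$. Using \eqref{B4} once more,
$$
2^{1-n}B_n\,r_{k_n}\longrightarrow\frac{2e^{v^2/2}}{\sqrt{2\pi}}\int_v^\infty e^{-s^2/2}\,ds
=\frac2{\sqrt{2\pi}}\int_0^\infty e^{-vs-s^2/2}\,ds<1 .
$$
The lemma follows.
\end{proof}

\begin{Prop}\label{spread}
For every $\varepsilon\in(0,1)$ there exists $n_2\in\mathbb{N}$ such that \eqref{goal} holds whenever $n\ge n_2$, $\|g\|_1\le1$ and $\max g\le1-\varepsilon$.
\end{Prop}

\begin{proof}
Let $\eta$ be given by Lemma \ref{dirac} for $\varepsilon/8$, and put $\varepsilon_1=\eta\varepsilon/4$. Fix $r\ge2$ and $\delta\in(0,\varepsilon/8]$ such that
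\begin{equation}\label{choice}
C_0r^{-1/15}\le\frac{\varepsilon_1}4,\qquad\frac{1+\delta}{1-\delta}(1-\varepsilon_1)\le1-\frac{\varepsilon_1}2 .
\end{equation}
If $n>4r^2$ and $|k-n/2|<r\sqrt n$, then \eqref{B1} and \eqref{B3} give $\gamma_k\ge\gamma$, where $\gamma=e^{-4r^2}/2$.

For $x,y\in Q_n$, let $s_y(x)=g\big(S(x,d(x,y))\big)$ be the mass of the sphere centered at $x$ that passes through $y$. If $x\in E(g)\setminus E_r(g)$, there is a radius $k$ with $\gamma\le\gamma_k\le g(S(x,k))$. For this radius, $\sum_{y\in S(x,k)}g(y)/s_y(x)=1$. Therefore
\begin{equation}\label{charge}
\PP\big(E(g)\setminus E_r(g)\big)\le\sum_{y\in Q_n}g(y)\,\Theta(y),
\end{equation}
where
$$
\Theta(y)=2^{-n}\sum_{x:\ \gamma\le\gamma_{d(x,y)}\le s_y(x)}\frac1{s_y(x)}.
$$

Fix $y$. The point is that $s_y(x)$ is almost independent of $d(x,y)$. To see this, take two binomial variables $Y$ and $Y'$ with parameters $n$ and $1/2$, and a uniformly distributed ordering of the coordinates, all three independent. Let $X$ be obtained from $y$ by changing the signs of the first $Y$ coordinates in that ordering. Let $X'$ be obtained in the same way from $Y'$. Both $X$ and $X'$ are uniform on $Q_n$, and $X'$ is independent of $Y=d(X,y)$. Moreover, for every $i$, the probability that $X_i\ne X_i'$ is $\EE|Y-Y'|/n\le n^{-1/2}$. We put $s=s_y(X)$ and $s'=s_y(X')$.

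Let $z\ne y$ and $N=d(y,z)$. The set $Z=\{x:d(x,z)=d(x,y)\}$ is determined by the $N$ coordinates in which $y$ and $z$ differ. It is empty if $N$ is odd. If $N$ is even, then
$$
\PP(Z)=2^{-N}\binom N{N/2}\le\min\{1/2,N^{-1/2}\}.
$$
Hence
$$
\EE\,|\mathbf 1_Z(X)-\mathbf 1_Z(X')|\le\min\{Nn^{-1/2},2N^{-1/2}\}\le2n^{-1/6}.
$$
We multiply by $g(z)$ and sum over $z\ne y$. Since $\|g\|_1\le1$, we obtain
\begin{equation}\label{close}
\EE|s-s'|\le2n^{-1/6},\qquad\EE s'\le g(y)+\frac{1-g(y)}2\le1-\frac\varepsilon2 .
\end{equation}

Put $u=s'/(1-\delta)$. If $s\ge\gamma$ and $|s-s'|\le\delta\gamma$, then
$$
s\le u\qquad\text{and}\qquad\frac1s\le\frac{1+\delta}{1-\delta}\cdot\frac1u .
$$
By \eqref{close}, the event $|s-s'|>\delta\gamma$ has probability at most $2n^{-1/6}/(\delta\gamma)$. Since $u$ is independent of $Y$, it follows that
$$
\Theta(y)=\EE\Big[\frac{\mathbf 1_{\{\gamma\le\gamma_Y\le s\}}}s\Big]
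\le\frac{1+\delta}{1-\delta}\,\EE\,\omega(u)+\frac{2n^{-1/6}}{\delta\gamma^2}.
$$

By \eqref{close} and Markov's inequality, the probability that $s'\le1-\varepsilon/4$ is at least $\varepsilon/4$. On this event $u\le1-\varepsilon/8$. Lemma \ref{dirac} then gives $\EE\,\omega(u)\le1+n^{-1/2}-\varepsilon_1$ for large $n$. In view of \eqref{choice}, we conclude that
$$
\Theta(y)\le1-\frac{\varepsilon_1}4,\qquad y\in Q_n,
$$
as soon as $n$ exceeds a number that depends only on $\varepsilon$. Now \eqref{charge}, \eqref{rough} and \eqref{choice} yield
$$
\PP(E(g))\le\Big(1-\frac{\varepsilon_1}4\Big)\|g\|_1+\frac{\varepsilon_1}4\|g\|_1=\|g\|_1 .
$$
\end{proof}

Let $\varepsilon_0$ and $n_1$ be as in Proposition \ref{concentrated}, and let $n_2$ be given by Proposition \ref{spread} for $\varepsilon=\varepsilon_0$. Take $n\ge n_0=\max\{n_1,n_2\}$. Inequality \eqref{goal} is trivial when $\|g\|_1\ge1$. When $\|g\|_1<1$, one of the two propositions applies. Hence $\mathfrak{c}_n\le2^n/B_n$, and together with \eqref{lower} this establishes Theorem \ref{main}.

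\end{document}
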